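\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathcal N}
\newcommand{\UU}{\mathcal U}
\newcommand{\DD}{\mathcal D}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Twisted $\ell^2$-Betti numbers: a short proof]{A short proof that twisting rescales the $\ell^2$-Betti numbers of locally indicable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kielak and Sun proved that, over a locally indicable group, twisting by an $n$-dimensional complex representation multiplies $\ell^2$-Betti numbers by $n$. We give a short proof from textbook properties of affiliated operators. It uses neither the complexity theory of rational expressions, nor Hughes' uniqueness theorem, nor the Atiyah conjecture for locally indicable groups. The last of these comes out as a by-product.
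\end{abstract}

\maketitle

\section{Introduction}

A group $G$ is \emph{locally indicable} if every nontrivial finitely generated subgroup has a nonzero homomorphism to $\Z$. Let $\UU(G)$ be the algebra of operators affiliated to the group von Neumann algebra $\NN(G)$. Let $\DD(G)$ be the \emph{division closure} of $\CC G$ in $\UU(G)$: the smallest subring that contains $\CC G$ and is closed under those inverses that exist in $\UU(G)$. Rings, subrings and ring homomorphisms are unital throughout.

Let $\sigma\colon G\to\GL_n(\CC)$ be a representation. For a ring $S$ with $\CC G\subseteq S\subseteq\UU(G)$, write $S^n_\sigma$ for the right $S$-module of columns of length $n$, with $g\in G$ acting on the left by the matrix $\sigma(g)g$. The \emph{twisted $\ell^2$-Betti numbers} of a chain complex $C_*$ of right $\Z G$-modules are
\[
 b_i^{(2)}(C_*;\sigma)=\dim_{\UU(G)}H_i\bigl(C_*\otimes_{\Z G}\UU(G)^n_\sigma\bigr)\in[0,\infty].
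\]
The trivial one-dimensional representation gives the usual numbers $b_i^{(2)}(C_*)$. Using $\NN(G)$ in place of $\UU(G)$ gives the same values \cite[Theorems 8.22 and 8.29]{LuBook}. For locally indicable groups, Kielak and Sun use $\DD(G)$; our proof shows that this also gives the same values.

\begin{theorem}\label{main}
Let $G$ be a locally indicable group and $\sigma\colon G\to\GL_n(\CC)$ a representation.
\begin{enumerate}
\item $\DD(G)$ is a division ring.
\item The map $g\mapsto\sigma(g)g$ extends to a $\CC$-algebra homomorphism $\DD(G)\to M_n(\DD(G))$.
\item For every chain complex $C_*$ of right $\Z G$-modules and every $i$,
\[
 b_i^{(2)}(C_*;\sigma)=n\cdot b_i^{(2)}(C_*).
\]
\end{enumerate}
\end{theorem}

No finiteness assumption is made on $G$ or $C_*$, and the modules $C_i$ need not be free.

\subsection*{Previous work}
L\"uck asked whether the formula in (3) holds for all groups, and proved it for torsion-free elementary amenable groups \cite{LuTwist}. Part (1) is the strong Atiyah conjecture for locally indicable groups, proved by Jaikin-Zapirain and L\'opez-\'Alvarez \cite{JL}. Parts (2) and (3) are the main result of Kielak and Sun \cite[Section 4]{KS}. Boschheidgen and Jaikin-Zapirain \cite{BJ} later answered L\"uck's question for sofic groups. Their proof rests on the sofic L\"uck approximation theorem over $\CC$, and so needs soficity.

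To my knowledge, the proof in \cite{KS} is the only one in the literature that covers all locally indicable groups. It has three layers.
\begin{itemize}
\item Dicks, Herbera and S\'anchez \cite{DHS} construct a universal semiring of rational expressions, a complexity function with values in a well-ordered semiring of rooted trees, and a ``source subgroup'' for each expression.
\item In \cite{JL}, induction on this complexity is combined with the theory of epic $*$-regular rings and natural extensions of rank functions. This shows that $\DD(G)$ is a Hughes-free division ring.
\item In \cite{KS}, a second induction on complexity shows that the division closure of the twisted group algebra is a division ring. It is then shown to be Hughes-free, and is identified with $\DD(G)$ by Hughes' uniqueness theorem \cite{Hu}, whose proof is a third induction of this kind.
\end{itemize}

\subsection*{What is new}
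Our contribution is a proof of Theorem~\ref{main} that uses none of these three layers. Its only inputs are the standard facts in Section~\ref{facts}, which hold for every group. All three parts follow quickly from one statement.

\begin{proposition}\label{key}
Let $G$ be locally indicable and $\sigma\colon G\to\GL_n(\CC)$ a representation. Then some division subring of $M_n(\UU(G))$ contains the scalars $\CC$ and all the matrices $\sigma(g)g$.
\end{proposition}

There are two simplifications. The main one is to reverse the induction. The earlier proofs start with a division closure, and must show that Laurent coefficients of its elements are simpler than the elements themselves. We instead \emph{define} a set in stages, admitting an element once its Laurent coefficients have been admitted. Coefficients are then simpler by definition, and closure under sums, products and inverses takes one paragraph each (Section~\ref{ring}). No rational expressions occur.

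The second is a definition of Laurent expansion for which the required rules are almost automatic. An operator has a given series as its expansion if the circulant matrices of the operator and the Toeplitz matrices of the series differ by bounded rank (Section~\ref{exp}).

In Section~\ref{end} we deduce Theorem~\ref{main} and, for completeness, the formulae of \cite{KS} for fibrations. We do not discuss the separate results of \cite{KS} on Alexander and Thurston norms.

\subsection*{Borrowed ideas}
Expanding along a homomorphism to $\Z$ and looking at the lowest coefficient goes back to Higman \cite{Hi} and Hughes \cite{Hu}. Operators and series are compared inside a common ring in \cite{JL}, by a different construction. Comparing Toeplitz with circulant matrices is classical \cite{Gr}. Our use of a product of two rings in Section~\ref{end} is in the spirit of the proofs of Hughes' theorem in \cite{DHS,JL}. The pattern of Section~\ref{ring}, an inductive definition followed by closure properties, is familiar from Conway's numbers \cite{Co} and Tait's method in proof theory \cite{Ta}.

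\section{Standard facts and notation}\label{facts}

The following hold for every group $G$. For (U1) and (U2) see \cite[Chapter 8]{LuBook}.

\begin{itemize}
\item[(U1)] $\UU(G)$ is the Ore localization of $\NN(G)$ at its non-zero-divisors. A subgroup $H\le G$ gives inclusions $\NN(H)\subseteq\NN(G)$ and $\UU(H)\subseteq\UU(G)$. Each ring $M_n(\UU(G))$ is von Neumann regular: for every $x$ there is $y$ with $xyx=x$. In particular, an element $x$ that is neither a left nor a right zero divisor is invertible, since $x(1-yx)=0=(1-xy)x$.

\item[(U2)] A square matrix $X$ over $\UU(G)$ has a \emph{rank} $\rk X\ge0$, the von Neumann trace of its range projection. The rank vanishes only for $X=0$, is preserved by the inclusions in (U1), and satisfies
\begin{gather*}
\rk 1=1,\qquad \rk\diag(X,Y)=\rk X+\rk Y,\\
\rk(X+Y)\le\rk X+\rk Y,\qquad \rk(XY)\le\min\{\rk X,\rk Y\}.
\end{gather*}

\item[(U3)] Let $H\le G$ and let $\chi\colon H\to S^1$ be a homomorphism. Then $h\mapsto\chi(h)h$ extends to a $\CC$-algebra automorphism $\theta_\chi$ of $\UU(H)$ that preserves ranks of matrices. These automorphisms are compatible with restriction to subgroups and with conjugation in $G$, and $\theta_1$ is the identity.
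\end{itemize}

To see (U3), conjugate by the unitary $\delta_h\mapsto\chi(h)\delta_h$ of $\ell^2(H)$. This gives a trace-preserving $*$-automorphism of $\NN(H)$ that multiplies the $h$-th Fourier coefficient by $\chi(h)$, and it extends to affiliated operators. The compatibilities are visible on Fourier coefficients, and pass to fractions by (U1).

In Sections~\ref{exp} and~\ref{ring} we fix $\sigma\colon G\to\GL_n(\CC)$ and write
\[
 R=M_n(\UU(G)),\qquad R_H=M_n(\UU(H))\subseteq R,\qquad \hat g=\sigma(g)g\in R^\times .
\]
The map $g\mapsto\hat g$ is a group homomorphism, and $\hat h\in R_H$ for $h\in H$. We regard $\CC$ as a central subring of $R$. The automorphism $\theta_\chi$ acts on $R_H$ entrywise, so that $\theta_\chi(\hat h)=\chi(h)\hat h$. The rank of a matrix over $R$ means its rank over $\UU(G)$. Thus a matrix over $R$ with at most $m$ nonzero rows, or at most $m$ nonzero columns, has rank at most $mn$.

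\section{Laurent expansions}\label{exp}

In this section $G$ is arbitrary. By (U2), the sequences of bounded rank form a two-sided ideal of $\prod_{k\ge1}M_k(R)$. Let
\[
 Q=\prod_{k\ge1}M_k(R)\Big/\Bigl\{(X_k):\ \sup_k\rk X_k<\infty\Bigr\}.
\]
We map both series and operators to $Q$.

\subsection*{Series}
Let $R(\!(z)\!)$ be the ring of formal Laurent series $f=\sum_i f_iz^i$ in a central variable $z$, with $f_i\in R$ and $f_i=0$ for $i\ll0$. Form the Toeplitz matrices
\[
 T_k(f)=(f_{i-j})_{0\le i,j<k}.
\]
They define a ring homomorphism $T\colon R(\!(z)\!)\to Q$. Only multiplicativity needs checking. Let $f,f'\in z^{-m}R[[z]]$ with $m\ge0$. The $(i,j)$ entries of $T_k(ff')$ and $T_k(f)T_k(f')$ are the sums of $f_{i-l}f'_{l-j}$ over $l\in\Z$ and over $0\le l<k$, respectively. A nonzero term has $j-m\le l\le i+m$. So the two matrices agree outside the first $m$ columns and the last $m$ rows, and their difference has rank at most $2mn$.

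\subsection*{Operators}
Let $H\le G$, and let $\phi\colon H\to\Z$ be any homomorphism, possibly zero. For $k\ge1$ let $P_k$ be the $k\times k$ permutation matrix whose $(i,j)$ entry is $1$ when $i-j\equiv1\pmod k$. Put $\zeta=\exp(2\pi\sqrt{-1}/k)$, and fix once and for all $W_k\in\GL_k(\CC)$ with
\[
 P_k=W_k\diag(1,\zeta,\dots,\zeta^{k-1})W_k^{-1}.
\]
With $\chi_j(h)=\zeta^{j\phi(h)}$, define for $x\in R_H$ the circulant matrix
\[
 \Gamma_k(x)=W_k\diag\bigl(\theta_{\chi_0}(x),\dots,\theta_{\chi_{k-1}}(x)\bigr)W_k^{-1}\in M_k(R).
\]
Each $\Gamma_k$ is a ring homomorphism, and $\rk\Gamma_k(x)=k\rk x$, which is unbounded unless $x=0$. So the $\Gamma_k$ define an \emph{injective} ring homomorphism $\Gamma^\phi\colon R_H\to Q$.

We call $f\in R(\!(z)\!)$ a \emph{$\phi$-expansion} of $x\in R_H$, and write $x\sim_\phi f$, if
\[
 \Gamma^\phi(x)=T(f).
\]
Informally, $f$ results from $x$ by substituting $hz^{\phi(h)}$ for each $h\in H$ and expanding at $z=0$. We do not claim that every element has an expansion.

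\begin{lemma}\label{rules}
Let $\phi\colon H\to\Z$ be a homomorphism and $x,y\in R_H$.
\begin{enumerate}
\item[(a)] If $x\sim_\phi f$ and $y\sim_\phi f'$, then $x+y\sim_\phi f+f'$ and $xy\sim_\phi ff'$.
\item[(b)] If $x\sim_\phi0$, then $x=0$.
\item[(c)] If $x\sim_\phi f$ and $f$ is invertible, then $x$ is invertible in $R_H$ and $x^{-1}\sim_\phi f^{-1}$.
\item[(d)] $\hat h\sim_\phi\hat hz^{\phi(h)}$ for all $h\in H$.
\item[(e)] If $x\in R_A$ with $A\le H$, then the $\phi$-expansions of $x$ are its $\phi|_A$-expansions. If moreover $\phi|_A=0$, then the constant series $x$ is a $\phi$-expansion of $x$.
\item[(f)] If $x\sim_\phi f$ and $g\in G$, then $\hat gx\hat g^{-1}\sim_\psi\hat gf\hat g^{-1}$, where $\psi\colon gHg^{-1}\to\Z$ is given by $\psi(ghg^{-1})=\phi(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) hold because $T$ and $\Gamma^\phi$ are homomorphisms and $\Gamma^\phi$ is injective.

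In (c), $\Gamma^\phi(x)$ is invertible in $Q$. By injectivity, $x$ is not a zero divisor on either side in $R_H$. So $x$ is invertible by (U1), and $\Gamma^\phi(x^{-1})=T(f)^{-1}=T(f^{-1})$.

For (d), put $m=\phi(h)$. The matrix $\Gamma_k(\hat h)=\hat hP_k^m$ has entry $\hat h$ where $i-j\equiv m\pmod k$, the matrix $T_k(\hat hz^m)$ has entry $\hat h$ where $i-j=m$, and all other entries vanish. The two differ in at most $|m|$ rows.

Part (e) follows from (U3): the matrix $\Gamma_k(x)$ depends only on $\phi|_A$, and it equals $\diag(x,\dots,x)$ when $\phi|_A=0$.

For (f), conjugation by $\hat g$ maps $R_H$ onto $R_{gHg^{-1}}$. By (U3) and the $\CC$-linearity of $\theta_\chi$, the new circulant and Toeplitz matrices are the old ones conjugated by $\diag(\hat g,\dots,\hat g)$.
\end{proof}

\section{The division ring}\label{ring}

We now prove Proposition~\ref{key}, using only Lemma~\ref{rules}.

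Let $X\subseteq R$, and let $H\le G$ be finitely generated. Call $a\in R_H$ \emph{$X$-expandable over $H$} if either
\begin{itemize}
\item $H=1$ and $a\in\CC$; or
\item $H\ne1$ and, for every nonzero homomorphism $\phi\colon H\to\Z$, the element $a$ has a $\phi$-expansion with all coefficients in $X$.
\end{itemize}
Let $X^+$ be the set of products $a\hat g$, where $g\in G$ and $a$ is $X$-expandable over some finitely generated subgroup. The operation $X\mapsto X^+$ preserves inclusions. For ordinals $\alpha$ define
\[
 D_\alpha=(D_{<\alpha})^+,\qquad\text{where } D_{<\alpha}=\bigcup_{\beta<\alpha}D_\beta .
\]
These subsets of $R$ increase with $\alpha$, so they stabilize at a set $D$ with $D^+=D$. We will show that $D$ is a division ring.

The \emph{height} $\hgt(x)$ of $x\in D$ is the least $\alpha$ with $x\in D_\alpha$. All elements $\lambda\hat g$ with $\lambda\in\CC$, including $0$, lie in $D$ and have height $0$. Each $D_\alpha$ is invariant under right multiplication by $\hat g$, by definition. It is also invariant under conjugation by $\hat g$, by Lemma~\ref{rules}(f) and induction on $\alpha$. Hence \emph{multiplication by $\hat g$ on either side preserves $D$ and preserves heights}.

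Every $x\in D$ has a \emph{presentation} $x=a\hat g$ \emph{over} a finitely generated subgroup $A$, by which we mean that $a$ is $D_{<\hgt(x)}$-expandable over $A$. Since $\hgt(a)=\hgt(x)$, Lemma~\ref{rules}(e) gives the following.
\begin{itemize}
\item[$(*)$] If $A\le H$ and $\phi\colon H\to\Z$ is a homomorphism, then $a$ has a $\phi$-expansion whose coefficients lie in $D$ and have height at most $\hgt(x)$, and strictly less than $\hgt(x)$ if $\phi|_A\ne0$.
\end{itemize}

\subsection*{Step 1: if $x,y\in D$, then $x+y\in D$}
We use induction on the pair $(\hgt(x),\hgt(y))$, ordered lexicographically. Choose presentations $x=a\hat g$ over $A$ and $y\hat g^{-1}=b\hat h$ over $B$, so that $x+y=(a+b\hat h)\hat g$. Since $D^+=D$, it suffices to show that $a+b\hat h$ is $D$-expandable over $H=\langle A,B,h\rangle$.

If $H=1$, this element is a scalar. Otherwise let $\phi\colon H\to\Z$ be nonzero, and put $m=\phi(h)$. If $\phi$ vanishes on both $A$ and $B$, then $m\neq0$, and Lemma~\ref{rules}(a),(d),(e) give the expansion
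\[
 a+b\hat h\sim_\phi a+b\hat h\,z^m,
\]
whose coefficients $a$, $b\hat h$ and $0$ lie in $D$. If $\phi$ is nonzero on $A$ or on $B$, take expansions $a\sim_\phi\sum a_iz^i$ and $b\sim_\phi\sum b_iz^i$ as in $(*)$. Then
\[
 a+b\hat h\sim_\phi\sum_i\bigl(a_i+b_{i-m}\hat h\bigr)z^i .
\]
Here $\hgt(a_i)\le\hgt(x)$ and $\hgt(b_{i-m}\hat h)\le\hgt(y)$, and at least one of these inequalities is strict. By induction, every coefficient lies in $D$.

\subsection*{Step 2: if $x,y\in D$, then $xy\in D$}
We use the same induction. Choose presentations $x=a\hat g$ over $A$ and $\hat gy=b\hat h$ over $B$, so that $xy=ab\hat h$. It suffices to show that $ab$ is $D$-expandable over $H=\langle A,B\rangle$.

If $H=1$, then $ab$ is a scalar. Otherwise let $\phi\colon H\to\Z$ be nonzero. It is nonzero on $A$ or on $B$. With expansions as in $(*)$,
\[
 ab\sim_\phi\sum_l\Bigl(\sum_{i+j=l}a_ib_j\Bigr)z^l .
\]
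Each $a_ib_j$ lies in $D$ by induction. Each inner sum has finitely many nonzero terms, so it lies in $D$ by Step~1.

\medskip
As $\CC\subseteq D$, Steps 1 and 2 show that $D$ is a subring of $R$.

\subsection*{Step 3: every nonzero $x\in D$ has an inverse in $D$}
We use induction on $\hgt(x)$. Choose a presentation $x=a\hat g$ over $A$. It suffices to invert $a$ in $D$. If $A=1$, then $a$ is a nonzero scalar. If $A\ne1$, then there is a nonzero homomorphism $\phi\colon A\to\Z$. This is the only use of local indicability.

For any such $\phi$, take an expansion $a\sim_\phi f$ with coefficients of height less than $\hgt(x)$. By Lemma~\ref{rules}(b), $f\ne0$. Let $cz^m$ be its lowest nonzero term. By induction, $c$ is invertible in $D$. Hence $f=cz^m(1-u)$ with $u\in zD[[z]]$, and $f$ has the inverse
\[
 f^{-1}=(1+u+u^2+\cdots)\,c^{-1}z^{-m}\in D(\!(z)\!).
\]
By Lemma~\ref{rules}(c), $a$ is invertible in $R_A$ and $a^{-1}\sim_\phi f^{-1}$. As this holds for every nonzero $\phi$, the element $a^{-1}$ is $D$-expandable over $A$. So $a^{-1}\in D$.

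This proves Proposition~\ref{key}.\qed

\section{Twisted Betti numbers and fibrations}\label{end}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $\UU=\UU(G)$ and $\DD=\DD(G)$. Apply Proposition~\ref{key} to the representation $1\oplus\sigma$, obtaining a division subring of $M_{1+n}(\UU)$. Its elements that commute with $\diag(1,0,\dots,0)$ form a division ring
\[
 \Delta\subseteq\UU\times M_n(\UU),
\]
which contains $\CC$ and all pairs $(g,\sigma(g)g)$. Let $p\colon\Delta\to\UU$ and $q\colon\Delta\to M_n(\UU)$ be the projections. Since $\Delta$ is a division ring, $p$ is injective.

(1) The division ring $p(\Delta)$ contains $\CC G$, and hence contains $\DD$. So every nonzero element of $\DD$ is invertible in $\UU$, and therefore in $\DD$.

(2) The $\CC$-algebra homomorphism $\rho=q\circ p^{-1}\colon\DD\to M_n(\UU)$ sends $g$ to $\sigma(g)g$. A matrix in $M_n(\DD)$ that is invertible over $\UU$ has zero kernel on $\DD^n$, so by (1) it is invertible over $\DD$. Thus the subring $\rho^{-1}(M_n(\DD))$ is closed under inverting nonzero elements. It contains $\CC G$, so it equals $\DD$.

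(3) We conclude as in \cite{KS}. Let $S$ be $\DD$ or $\UU$. Through $\rho$, the action of $G$ on $S^n_\sigma$ extends to a $(\DD,S)$-bimodule structure. Therefore
\[
 C_*\otimes_{\Z G}S^n_\sigma\cong(C_*\otimes_{\Z G}\DD)\otimes_\DD S^n_\sigma .
\]
Tensoring over a division ring is exact, so
\[
 H_i(C_*\otimes_{\Z G}S^n_\sigma)\cong H_i(C_*\otimes_{\Z G}\DD)\otimes_\DD S^n_\sigma .
\]
The right side is a free right $S$-module of rank $n\beta_i$, where $\beta_i=\dim_\DD H_i(C_*\otimes_{\Z G}\DD)$. Hence $b_i^{(2)}(C_*;\sigma)=n\beta_i$, whether computed over $\UU$ or over $\DD$. The case of the trivial one-dimensional representation gives $b_i^{(2)}(C_*)=\beta_i$.
\end{proof}

The same proof applies to complexes of $\CC G$-modules, with tensor products over $\CC G$.

Finally we recover the fibration theorem of \cite{KS}. The deduction is the spectral sequence argument of \cite{LuTwist,KS}. The $\ell^2$-Betti numbers of a space are those of its universal cover.

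\begin{corollary}
Let $F\to E\to B$ be a fibration of spaces homotopy equivalent to connected finite CW-complexes. Suppose that $\pi_1(E)\to\pi_1(B)$ is an isomorphism and that $\pi_1(B)$ is virtually locally indicable. Then for all $i$,
\[
 b_i^{(2)}(E)\le\sum_{j=0}^i b_j(F)\,b^{(2)}_{i-j}(B).
\]
Equality holds for all $i$ in each of the following cases:
\begin{enumerate}
\item[(a)] $H_*(F;\CC)$ vanishes outside degrees $0$ and $m$, where $m\ge\max\{2,\dim B\}$;
\item[(b)] $b_p^{(2)}(B)\neq0$ for at most one $p$, as for a closed aspherical manifold satisfying the Singer conjecture.
\end{enumerate}
\end{corollary}

\begin{proof}
Pulling back to a connected $d$-sheeted cover of $B$ multiplies the $\ell^2$-Betti numbers of both $B$ and $E$ by $d$ \cite[Theorem 1.35(9)]{LuBook}, and preserves the hypotheses. So we may assume that $G=\pi_1(B)=\pi_1(E)$ is locally indicable. Put $\DD=\DD(G)$. The Leray--Serre spectral sequence with local coefficients is a spectral sequence of right $\DD$-vector spaces
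\[
 E^2_{p,q}=H_p\bigl(B;H_q(F;\CC)\otimes_\CC\DD\bigr)\ \Longrightarrow\ H_{p+q}(E;\DD),
\]
where $G$ acts diagonally on the coefficients. The coefficient module is $\DD^n_\sigma$, where $n=b_q(F)$ and $\sigma$ is the monodromy representation. By Theorem~\ref{main},
\[
 \dim_\DD E^2_{p,q}=b_q(F)\,b_p^{(2)}(B).
\]
As $E^\infty_{p,q}$ is a subquotient of $E^2_{p,q}$, the inequality follows, with equality if all differentials from the second page on vanish. In case (a), the only possible differentials go from position $(p,0)$ to $(p-m-1,m)$ with $p\le\dim B\le m$, and their targets are zero. In case (b), the second page has at most one nonzero column.
\end{proof}

\end{document}
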